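\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrel{E}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\val}{\mathrm{val}}

\begin{document}

\title{Monadic Equivalence Relations on Infinite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an equivalence relation on labellings of the infinite binary tree be
defined in monadic second-order logic, with arbitrary parameters. Either it has
perfectly many classes, or it has countably many and a set of representatives
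is definable after adding finitely many monadic predicates. Consequently every
countable $\omega$-tree-automatic structure is tree-automatic, and first-order
logic with cardinality and modulo counting quantifiers is decidable on all
$\omega$-tree-automatic presentations, injective or not. This answers questions
of Colcombet and L\"oding and of Finkel and Todor\v{c}evi\'c.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about counting the classes of equivalence relations which are
definable in monadic second-order (MSO) logic over the infinite binary tree.
Such relations occur in the presentation of $\omega$-tree-automatic structures,
where an element is named by an infinite tree, possibly in many ways, and an
automaton recognizes whether two names denote the same element. A basic question
is whether infinite names are ever needed for a \emph{countable} structure.
Blumensath \cite{Blu99} raised it for words. For trees, Colcombet and L\"oding
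\cite[Section 2]{CL07} ask whether the countable structures which can be
interpreted in labelled trees by means of arbitrary sets can also be interpreted
in labelled trees by means of finite sets. The following results are known.

\begin{enumerate}[$\bullet$]
\item For $\omega$-words the question was settled by Kaiser, Rubin and
B\'ar\'any \cite{KRB08}, after work of Kuske and Lohrey \cite{KL08} on injective
presentations. An $\omega$-regular equivalence relation with countably many
classes has an $\omega$-regular set of representatives, countable
$\omega$-automatic structures are automatic, and counting quantifiers preserve
regularity.
\item For infinite trees the known results count trees rather than classes, and
so they apply to injective presentations only. Niwi\'nski \cite{Niw91} proved
that a regular tree language is countable or has cardinality $2^{\aleph_0}$, and
that in the first case its members can be coded by finite trees. B\'ar\'any,
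Kaiser and Rabinovich \cite{BKR09} allowed parameters and eliminated the
cardinality quantifiers on sets.
\item Finkel and Todor\v{c}evi\'c \cite{FT13} used this to show that the
ordinals with an injective $\omega$-tree-automatic presentation are those below
$\omega^{\omega^\omega}$. They leave the non-injective case open. They also
conjecture that every countable structure presented by automata on words of
length $\omega^n$ has an injective presentation of the same kind.
\item Injectivity is a real restriction: Hjorth, Khoussainov, Montalb\'an and
Nies \cite{HKMN08} found an uncountable $\omega$-automatic structure with no
injective $\omega$-tree-automatic presentation.
\end{enumerate}

We treat arbitrary definable equivalence relations on infinite trees, with
arbitrary parameters. Our main result (Theorem \ref{thm:main}) says that if
there is no perfect set of pairwise inequivalent trees, then in a suitable
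expansion by monadic predicates one can define a representative and a finite
code for each class. The defining formulas are computable and do not depend on
the parameters. It follows that countable $\omega$-tree-automatic structures are
tree-automatic, that the question of Colcombet and L\"oding has a positive
answer, even when quotients are allowed, and that counting quantifiers preserve
regularity in all $\omega$-tree-automatic presentations. We also settle both
problems of Finkel and Todor\v{c}evi\'c. All proofs are in ZFC.

We use homogeneous sets and composition, as in the work of B\`es and Rabinovich \cite{BR11} on decidable
expansions of labelled linear orderings. They cut an interval of type $\omega$
along a homogeneous set, observe by the composition method that a formula cannot
tell the even cut points from the odd ones, and assemble one expansion from
choices made on infinitely many disjoint intervals.
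We first consider a single branch, and show that almost all of the even
blocks, and then of the odd blocks, can be exchanged for blocks of the same type
without leaving the equivalence class. For words a similar alternation is used
in \cite{KRB08}; our version rests on Baire category and applies to antichains
as well. We then show that only countably many branches matter. These have
pairwise disjoint tails, and the expansion is built tail by tail.

Let us place the dichotomy in descriptive set theory. Silver \cite{Sil80} proved
that a co-analytic equivalence relation has countably many or perfectly many
classes. This fails for analytic relations in general. MSO-definable relations
on trees need not be analytic or co-analytic, so Silver's theorem does not cover
them. The only topological fact we use about them is the Baire property, for
which see \cite{GMMS17}.

\section{Preliminaries}

\subsection{Labelled Trees}

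Let $\T=\{0,1\}^*$ be the binary tree, with root $\eps$ and prefix ordering
$\preceq$. The \emph{cone} at $u$ is $\T_u=\{v: u\preceq v\}$. For $u\prec v$
the set $\T_{u,v}=\T_u\setminus\T_v$ is a \emph{segment}. A \emph{region} is a
cone or a segment. A \emph{branch} is a maximal chain, and we identify the set
of branches with the Cantor space. The \emph{frontier} $\partial S$ of a
prefix-closed set $S$ is the antichain of minimal nodes outside $S$. In
particular $\partial\emptyset=\{\eps\}$.

A \emph{labelling} is a map $X:\T\to\Sigma$ with $\Sigma$ finite. The set
$\Sigma^\T$ carries the product topology. A tuple of labellings is a labelling
over the product alphabet. If $Y$ is defined at least on $R\subseteq\T$, then
$X[R\gets Y]$ is the labelling equal to $Y$ on $R$ and to $X$ elsewhere.
Throughout, ``countable'' includes ``finite''.

\subsection{Logic}

We use MSO logic over $\T$ with its two successor relations; see \cite{Tho97}
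for background. Letters are coded by bit vectors, so that a labelling is a tuple
of subsets of $\T$ and can be quantified. We call a labelling \emph{finite} if
these subsets are finite. The prefix ordering, the lexicographic ordering of
$\T$, and finiteness of a set are definable. A labelling is \emph{regular} if
the preimage of each letter is a regular set of words.

\begin{thm}[Rabin \cite{Rab69,Rab72}]\label{thm:rabin}
MSO formulas and nondeterministic parity tree automata effectively define the
same sets of labellings. It is decidable whether such a set is nonempty, and if
it is, one can compute a regular member of it.
\end{thm}

Let $M$ be a structure in a finite relational signature and let $P$ be a
labelling. We say that $M$ is \emph{set-interpretable} in $(\T,P)$ if there are
a set $L$ of labellings and a surjection $\nu:L\to M$ such that $L$, and the
preimages under $\nu$ of equality and of the relations of $M$, are definable in
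$(\T,P)$. The interpretation is \emph{injective} if $\nu$ is. It is a
\emph{finite-set} interpretation if it is injective, $L$ consists of finite
subsets of $\T$, and the formulas are in weak MSO logic. When there is no
labelling $P$, the set-interpretable structures are the
\emph{$\omega$-tree-automatic} ones, and the finite-set interpretable structures
are the \emph{tree-automatic} ones \cite[Section 3]{CL07}.

\subsection{Types and Composition}

A labelled region is viewed as a structure with the two successor relations, the
labels, and a unary predicate for its root. A segment $\T_{u,v}$ has in addition
the predicates $\{w: w0=v\}$ and $\{w: w1=v\}$. The \emph{$m$-type}
$\tp^m_R(U)$ of a labelling $U$ on a region $R$ is the set of sentences of
quantifier depth at most $m$ true in this structure. For a given alphabet there
are finitely many $m$-types, and one can compute a finite list of sentences
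which describe them.

The type of a tuple determines the type of any tuple obtained by deleting or
repeating components. Moreover, if $\tp^{m+n}_R(U)=\tp^{m+n}_R(U')$, then for
every labelling $Y$ over $\{0,1\}^n$ there is $Y'$ with
\begin{equation}\label{eq:forth}
\tp^m_R(U,Y)=\tp^m_R(U',Y').
\end{equation}

We need the following standard instances of the composition method
\cite{She75}. Each is obtained by playing Ehrenfeucht--Fra\"{\i}ss\'e games
separately on the pieces.

\begin{thm}\label{thm:comp}
Let $m\in\N$.
\begin{enumerate}[\rm(a)]
\item Let $(R_i)_{i\in I}$ be pairwise disjoint regions contained in a region
$R$. If $U$ and $U'$ agree on $R\setminus\bigcup_iR_i$ and have the same
$m$-type on each $R_i$, then they have the same $m$-type on $R$.
\item Let $h_0\prec h_1\prec\cdots$ and $i\geq1$. The $m$-types of $U$ on
$\T_{h_0,h_i}$ and on $\T_{h_i}$ depend only on $i$ and on the sequence of
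$m$-types of $U$ on the segments $\T_{h_j,h_{j+1}}$.
\item The $m$-type of $U$ on $\T_v$ can be computed from $U(v)$ and the
$m$-types of $U$ on $\T_{v0}$ and $\T_{v1}$.
\end{enumerate}
\end{thm}

\subsection{Baire Category}

A \emph{partial equivalence relation} $E$ on $\Sigma^\T$ is an equivalence
relation on a subset of $\Sigma^\T$, its domain. A \emph{transversal} is a
subset of the domain which meets each class exactly once. We say that $E$ has
\emph{perfectly many classes} if its domain contains a copy of the Cantor space
whose points are pairwise inequivalent. Otherwise $E$ is \emph{thin}.

The next lemma follows from \cite{GMMS17}. We include a short proof, by the
classical argument for inductive definitions.

\begin{lem}\label{lem:bp}
Let $L\subseteq\Sigma^\T$ be definable, $W$ a Polish space, and
$f:W\to\Sigma^\T$ continuous. Then $f^{-1}(L)$ has the Baire property.
\end{lem}

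\begin{proof}
There is a formula of the $\mu$-calculus, with a modality for each successor,
which holds at the root of $X$ exactly when $X\in L$ \cite{Niw88,EJ91}. We
evaluate formulas in all the trees $f(w)$ at once, so that their values are
subsets of $W\times\T$. Call such a subset $A$ \emph{tame} if each section
$A^v=\{w:(w,v)\in A\}$ has the Baire property. We show by induction that a
formula has a tame value whenever its free variables do.

This is clear for letters, boolean connectives and modalities, and greatest
fixed points are dual to least ones. Consider a least fixed point $A$. Its
approximants $A_\alpha$ with $\alpha<\omega_1$ are tame by the induction
hypothesis. For a fixed $v$ the sets $A^v_{\alpha+1}\setminus A^v_\alpha$ are
pairwise disjoint and have the Baire property, so only countably many of them
are nonmeagre. Hence for some $\alpha<\omega_1$ the set
$\bigcup_v(A^v_{\alpha+1}\setminus A^v_\alpha)$ is meagre. For $w$ outside this
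set, the iteration in the tree $f(w)$ has reached its fixed point at stage
$\alpha$. Thus each $A^v$ differs from $A^v_\alpha$ by a meagre set.
\end{proof}

\begin{lem}\label{lem:category}
Let $E$ be a thin equivalence relation on $\Sigma^\T$ which is definable in some
$(\T,P)$. Let $W$ be a nonempty Polish space and $f:W\to\Sigma^\T$ continuous.
Then for some class $C$ the set $f^{-1}(C)$ is comeagre in a nonempty open
subset of $W$.
\end{lem}

\begin{proof}
The relation $F=\{(w,w'): f(w)\E f(w')\}$ has the Baire property, by Lemma
\ref{lem:bp} applied to $(w,w')\mapsto(f(w),f(w'),P)$. Suppose that $F$ is
meagre. As $F$ contains the diagonal, $W$ has no isolated point. Mycielski's
theorem \cite[19.1]{Kec95} then gives a Cantor set of pairwise
$F$-inequivalent points. The map $f$ is injective on it, and the image
contradicts thinness. So $F$ is nonmeagre. By the Kuratowski--Ulam theorem
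\cite[8.41]{Kec95}, some section of $F$ is nonmeagre and has the Baire property.
This section is the required set $f^{-1}(C)$.
\end{proof}

\subsection{Generators}

We shall have to store infinitely many overlapping labelled cones in finitely
many predicates. This is done as follows.

\begin{defi}[generator]
Let $J$ be a finite set of states. A \emph{$J$-generator} is a labelling $G$
which assigns to each node $u$ a map $G(u):J\to\Sigma\times J\times J$. For
$v\in\T$ and $j\in J$, the labelling $G_{v,j}:\T_v\to\Sigma$ is defined,
together with an auxiliary map $r:\T_v\to J$, by
\[
r(v)=j,\qquad (G_{v,j}(u),r(u0),r(u1))=G(u)(r(u))\quad(u\in\T_v).
\]
We say that $X$ is \emph{generated at $v$} if it agrees on $\T_v$ with some
$G_{v,j}$. We write $\Fin(G)$ for the set of those $X$ which are generated at
every node of $\partial S$, for some finite prefix-closed set $S$.
\end{defi}

The set $\Fin(G)$ is countable. For each $j$, the statement that $X$ agrees with
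$G_{v,j}$ on $\T_v$ is expressed by a formula in $X$, $G$ and $v$.

\begin{lem}\label{lem:gen}
Let $(\theta_i)_{i\in I}$ be finitely many sentences about cones labelled over
$\Sigma\times\Gamma$. One can compute a finite set $J\supseteq I$ such that for
every $P\in\Gamma^\T$ there is a $J$-generator $G$ with the following property:
for all $v\in\T$ and $i\in I$, if $(X,P)$ satisfies $\theta_i$ on $\T_v$ for
some $X$, then so does $(G_{v,i},P)$.
\end{lem}

\begin{proof}
Take complete parity automata for the $\theta_i$ with disjoint sets of states,
and name the initial state of the $i$-th one $i$. Let $J$ be the set of all
states. Consider the usual emptiness game on $\T\times J$. At $(u,j)$ the first
player chooses $(\sigma,j_0,j_1)$ such that $(j,(\sigma,P(u)),j_0,j_1)$ is a
transition. The second player chooses $a\in\{0,1\}$, and the play moves to
$(ua,j_a)$. The first player wins if the sequence of states is accepting. She
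wins from $(v,i)$ exactly when some $(X,P)$ satisfies $\theta_i$ on $\T_v$. By
positional determinacy of parity games \cite{EJ91} she has one positional
strategy which wins from all her winning positions. Extended arbitrarily to the
other positions, this strategy is the required generator.
\end{proof}

\section{The Case of a Single Branch}\label{sec:branch}

In this section and the next we fix $\Sigma=\{0,1\}^n$, a formula
$\eta(X,Y,P)$ of quantifier depth $k$, and a parameter $P\in\Gamma^\T$. We
assume that
\[
E=\{(X,Y):\T\models\eta(X,Y,P)\}
\]
is a thin equivalence relation whose domain is all of $\Sigma^\T$. We write
$X\equiv^m_RY$ if $\tp^m_R(X,P)=\tp^m_R(Y,P)$, and we set $l=k+n$. Let $K$ be a
bound, computed from $\eta$, on the number of $l$-types of segments labelled
over $\Sigma\times\Gamma$.

We apply Lemma \ref{lem:gen} to the $l$-types of cones. This gives a set $J^0$,
computed from $\eta$, and a $J^0$-generator $G^0$ such that for all $X$ and $v$,
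\begin{equation}\label{eq:G0}
X\equiv^l_{\T_v}G^0_{v,\tau}\qquad\text{where }\tau=\tp^l_{\T_v}(X,P).
\end{equation}

The aim of this section is to show that $K$ tails suffice along any branch. This
is an analogue of the characterization of countability for $\omega$-words in
\cite[Section 3]{KRB08}.

\begin{prop}\label{prop:branch}
For every branch $\pi$ there are labellings $Y^\pi_1,\dots,Y^\pi_K$ such that
\begin{enumerate}[\rm(1)]
\item for every $i$ and every $u\in\partial\pi$, the labelling $Y^\pi_i$ agrees
on $\T_u$ with $G^0_{u,\tau}$, where $\tau=\tp^l_{\T_u}(Y^\pi_i,P)$;
\item for every $X$ there is $i$ such that, for infinitely many $v\in\pi$,
\[
X\equiv^l_{\T_v}Y^\pi_i\qquad\text{and}\qquad X\E X[\T_v\gets Y^\pi_i].
\]
\end{enumerate}
\end{prop}

The proof uses two lemmas about exchanging regions. Let $(R_i)_{i\in I}$ be
pairwise disjoint regions, not necessarily along one branch, and let $X,Y$
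satisfy $X\equiv^k_{R_i}Y$ for all $i\in I$. For $A\subseteq I$ put
\[
X^A=X\Big[\bigcup_{i\in A}R_i\gets Y\Big],
\]
and call $A$ \emph{neutral} if $X\E X^A$.

\begin{lem}\label{lem:exchange}
If $A,B\subseteq I$ are disjoint, then $A$ is neutral if and only if
$X^B\E X^{B\cup A}$. Hence a finite union of pairwise disjoint neutral sets is
neutral.
\end{lem}

\begin{proof}
The triples $(X,X^A,P)$ and $(X^B,X^{B\cup A},P)$ agree outside the regions
$R_i$ with $i\in B$. On these regions they equal $(X,X,P)$ and $(Y,Y,P)$, which
have the same $k$-type. By Theorem \ref{thm:comp}(a), one triple satisfies
$\eta$ if and only if the other does. If $A$ and $B$ are both neutral we obtain
$X\E X^B\E X^{B\cup A}$.
\end{proof}

\begin{lem}\label{lem:switch}
If $I=\N$, then there is $N$ such that every subset of $[N,\infty)$ is neutral.
\end{lem}

\begin{proof}
The map $B\mapsto X^B$ is continuous on $2^\N$. By Lemma \ref{lem:category}
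there are a class $C$, an integer $N$ and $s\subseteq[0,N)$ such that
$X^B\in C$ for comeagre many $B$ in $O=\{B: B\cap[0,N)=s\}$. Choose dense open
subsets $O_0\supseteq O_1\supseteq\cdots$ of $O$ such that $X^B\in C$ for all
$B\in\bigcap_jO_j$.

As in Talagrand's description of comeagre sets \cite{Tal80}, we define
$N=N_0<N_1<\cdots$ and $s_j\subseteq I_j=[N_j,N_{j+1})$ such that
\[
B\in O\ \text{ and }\ B\cap I_j=s_j\quad\text{imply}\quad B\in O_j.
\]
Given $N_j$, go through the finitely many possible values of $B\cap[N,N_j)$.
For each of them, extend the finite pattern built so far from position $N_j$ on
so as to force $B\in O_j$; this is possible since $O_j$ is open and dense in
$O$. The final pattern, made nonempty if necessary, gives $N_{j+1}$ and $s_j$.

Let $A$ be contained in the union of the $I_j$ with $j$ even, and let
$B=s\cup\bigcup_{j\text{ odd}}s_j$. Then $A$ and $B$ are disjoint. Both $B$ and
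$B\cup A$ belong to $O_j$ for all odd $j$, and thus for all $j$. So $X^B$ and
$X^{B\cup A}$ are in $C$, and $A$ is neutral by Lemma \ref{lem:exchange}. The
same holds with even and odd interchanged. Every subset of $[N,\infty)$ is the
disjoint union of two sets of these two kinds, hence it is neutral.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:branch}]
Call $X$ and $Y$ \emph{similar} if there are nodes $h_0\prec h_1\prec\cdots$ of
$\pi$ such that $X\equiv^l_RY$ for each segment $R=\T_{h_j,h_{j+1}}$. This
relation is reflexive and symmetric. Given $K+1$ labellings $X_0,\dots,X_K$,
colour each pair $u\prec v$ of nodes of $\pi$ by the tuple of the $l$-types of
the $(X_i,P)$ on $\T_{u,v}$. Ramsey's theorem gives an infinite homogeneous set.
Two components of its colour coincide, so two of the labellings are similar.

Take a family of pairwise non-similar labellings of maximal size, and list it
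with repetitions as $Y^\pi_1,\dots,Y^\pi_K$. Every labelling is similar to one
of these. For each $i$ and each $u\in\partial\pi$, replace $Y^\pi_i$ on $\T_u$
by the labelling $G^0_{u,\tau}$ of the same type given by (\ref{eq:G0}). By
Theorem \ref{thm:comp}(a) this does not change the $l$-types of segments between
nodes of $\pi$. So (1) holds, and every $X$ is still similar to some $Y^\pi_i$.

Let $h_0\prec h_1\prec\cdots$ witness this similarity. For every $j$ the cone
$\T_{h_j}$ is the union of the segments $\T_{h_t,h_{t+1}}$ with $t\geq j$. Hence
$X\equiv^l_{\T_{h_j}}Y^\pi_i$ by Theorem \ref{thm:comp}(a). By Lemma
\ref{lem:switch} the set $[j,\infty)$ is neutral for large $j$, which gives (2).
\end{proof}

\section{The Case of the Whole Tree}\label{sec:tree}

We keep the assumptions of Section \ref{sec:branch} and prove the following.

\begin{prop}\label{prop:generate}
Let $J$ be the disjoint union of $J^0$ and $\{1,\dots,K\}$. There is a
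$J$-generator $G$ such that $\Fin(G)$ meets every class of $E$.
\end{prop}

Proposition \ref{prop:branch} is not sufficient for this, since there are
continuum many branches. We first single out the branches which matter.

\subsection{Active nodes}

The next definition adapts to equivalence classes a distinction made in
\cite{BKR09}, between cones on which a set is determined by its type and cones
on which it is not.

\begin{defi}[active node]
Let $m\geq k$. A node $v$ is \emph{$m$-active} in $X$ if there is $Y$ such that
$Y\equiv^m_{\T_v}X$ and $X[\T_v\gets Y]$ is not $E$-equivalent to $X$. We write
$\Act_m(X)$ for the set of these nodes.
\end{defi}

Equivalent labellings are not required to have the same active nodes. Item (3)
below compares their active nodes at the price of a change of quantifier depth.

\begin{lem}\label{lem:active}
Let $m\geq k$.
\begin{enumerate}[\rm(1)]
\item $\Act_m(X)$ is prefix-closed and contains only finitely many branches.
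\item Let $v\neq\eps$. If $X\equiv^m_{\T_{\eps,v}}X'$ and $X\equiv^m_{\T_v}X'$,
then $v\in\Act_m(X)$ if and only if $v\in\Act_m(X')$.
\item If $X\E Y$, then $\Act_l(X)\subseteq\Act_k(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $Y$ witnesses that $v$ is active and $u\preceq v$, then $X[\T_v\gets Y]$
witnesses that $u$ is active, by Theorem \ref{thm:comp}(a).

Suppose that $\Act_m(X)$ contains infinitely many branches. By compactness, a
sequence of them converges to a branch $\pi$ different from all its terms. The
first nodes at which they leave $\pi$ form an infinite antichain
$\{v_0,v_1,\dots\}$ of active nodes. The cones $\T_{v_i}$ are disjoint, so a
single labelling $Y$ witnesses the activity of all the $v_i$. For the regions
$R_i=\T_{v_i}$ no singleton is then neutral, contrary to Lemma \ref{lem:switch}.

(2) Suppose that $v\notin\Act_m(X)$, and let $Y\equiv^m_{\T_v}X'$. Both
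$X[\T_v\gets X']$ and $X[\T_v\gets Y]$ are equivalent to $X$, hence to each
other. The triples
\[
(X[\T_v\gets X'],\,X[\T_v\gets Y],\,P)\qquad\text{and}\qquad
(X',\,X'[\T_v\gets Y],\,P)
\]
agree on $\T_v$ and have the same $k$-type on $\T_{\eps,v}$. Therefore
$X'\E X'[\T_v\gets Y]$, and $v\notin\Act_m(X')$. The converse is symmetric.

(3) Suppose that $v\notin\Act_k(Y)$, and let $X'\equiv^l_{\T_v}X$. Since
$l=k+n$, by (\ref{eq:forth}) there is $Y'$ with
$\tp^k_{\T_v}(X',Y',P)=\tp^k_{\T_v}(X,Y,P)$. In particular
$Y'\equiv^k_{\T_v}Y$. We get
\[
X[\T_v\gets X']\E Y[\T_v\gets Y']\E Y\E X,
\]
where the first step follows from $X\E Y$ and Theorem \ref{thm:comp}(a), and the
second from $v\notin\Act_k(Y)$. Hence $v\notin\Act_l(X)$.
\end{proof}

Call a branch \emph{active} if it is contained in $\Act_l(X)$ for some $X$.

\begin{lem}\label{lem:countable}
There are only countably many active branches.
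\end{lem}

\begin{proof}
For each segment $R$ and each $l$-type $\tau$ of the form $\tp^l_R(X,P)$, fix a
labelling $X_{R,\tau}$ of $R$ with $\tp^l_R(X_{R,\tau},P)=\tau$.

Let $\alpha,e$ be $l$-types of segments, and put $\tau_0=\alpha$ and $\tau_i=e$
for $i\geq1$. Let $V$ be the set of chains
$h=(\eps=h_0\prec h_1\prec\cdots)$ such that, for every $i$, the labelling
$X_{R,\tau_i}$ exists for $R=\T_{h_i,h_{i+1}}$. This is a closed subset of the
Polish space $\T^\N$, where $\T$ is discrete. For $h\in V$ these segments
partition $\T$, and we let $X_h$ be the union of the corresponding labellings
$X_{R,\tau_i}$. Let $\beta(h)$ be the branch through $h$. The maps
$h\mapsto X_h$ and $\beta$ are continuous. Put
\[
W_{\alpha,e}=\{h\in V: h_i\in\Act_l(X_h)\text{ for all }i\geq1\}.
\]
By Theorem \ref{thm:comp}(b), the $l$-types of $(X_h,P)$ on $\T_{\eps,h_i}$ and
on $\T_{h_i}$ do not depend on $h\in V$. By Lemma \ref{lem:active}(2), the
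condition $h_i\in\Act_l(X_h)$ thus depends only on $i$ and the node $h_i$. So
$W_{\alpha,e}$ is closed.

Let $\pi$ be a branch contained in $\Act_l(X)$. By Ramsey's theorem there is a
chain $\eps=h_0\prec h_1\prec\cdots$ in $\pi$ such that $(X,P)$ has the same
$l$-type $e$ on all segments $\T_{h_i,h_{i+1}}$ with $i\geq1$. Let $\alpha$ be
its $l$-type on $\T_{\eps,h_1}$. Then $(X,P)$ and $(X_h,P)$ have the same
$l$-types on $\T_{\eps,h_i}$ and on $\T_{h_i}$ for all $i\geq 1$. By Lemma
\ref{lem:active}(2) we get $h\in W_{\alpha,e}$, and $\beta(h)=\pi$. There are
finitely many pairs $(\alpha,e)$, so it remains to show that each set
$\beta(W_{\alpha,e})$ is countable.

Suppose not. Remove from $W_{\alpha,e}$ all its basic open subsets whose image
under $\beta$ is countable. The removed part has countable image. What is left
is a nonempty closed set $W$, in which every nonempty relatively open set has
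uncountable image. In particular the fibres of $\beta$ are closed and nowhere
dense in $W$.

Let $C$ be any class, and fix $Y\in C$. If $h\in W$ and $X_h\in C$, then
\[
\beta(h)\subseteq\Act_l(X_h)\subseteq\Act_k(Y)
\]
by Lemma \ref{lem:active}(1) and (3). As $\Act_k(Y)$ contains finitely many
branches, the set $\{h\in W: X_h\in C\}$ is covered by finitely many fibres of
$\beta$, and is nowhere dense in $W$. This holds for every $C$, which
contradicts Lemma \ref{lem:category}.
\end{proof}

\subsection{Construction of the generator}

\begin{proof}[Proof of Proposition \ref{prop:generate}]
By Lemma \ref{lem:countable} we can list the active branches without repetition
in a finite or infinite sequence. For each active branch $\pi$ let $\pi^*$ be
the set of its nodes which lie on no earlier branch of the list. Then $\pi^*$ is
a cofinite final part of $\pi$, and the sets $\pi^*$ are pairwise disjoint.

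For $j\in J^0$ let $G(u)(j)=G^0(u)(j)$. Let $1\leq i\leq K$, let $u\in\pi^*$,
and let $ua$ be the successor of $u$ in $\pi$. We set
\[
G(u)(i)=(Y^\pi_i(u),j_0,j_1),\qquad j_a=i,\qquad
j_{1-a}=\tp^l_{\T_{u(1-a)}}(Y^\pi_i,P).
\]
The remaining values of $G$ are arbitrary. We have $G_{v,j}=G^0_{v,j}$ for
$j\in J^0$. By Proposition \ref{prop:branch}(1), the labelling $G_{v,i}$ is the
restriction of $Y^\pi_i$ to $\T_v$ whenever $v\in\pi^*$.

Let $X$ be any labelling. Call a node $v$ \emph{replaceable} if for some
$j\in J$,
\begin{equation}\label{eq:repl}
X\equiv^l_{\T_v}G_{v,j}\qquad\text{and}\qquad X\E X[\T_v\gets G_{v,j}].
\end{equation}
Every branch $\pi$ contains a replaceable node. Indeed, a node outside
$\Act_l(X)$ is replaceable by (\ref{eq:G0}). If $\pi$ has no such node then
$\pi$ is active, and Proposition \ref{prop:branch}(2) gives a replaceable node
in $\pi^*$.

Let $S$ be the set of nodes $u$ such that no $v\preceq u$ is replaceable. It is
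prefix-closed and contains no branch, so it is finite by K\"onig's lemma. Each
$v\in\partial S$ is replaceable; choose $j_v$ as in (\ref{eq:repl}). Let $Y$
agree with $X$ on $S$ and with $G_{v,j_v}$ on $\T_v$ for $v\in\partial S$. Then
$Y\in\Fin(G)$. For the finite family of regions $(\T_v)_{v\in\partial S}$ every
singleton is neutral. Hence $X\E Y$ by Lemma \ref{lem:exchange}.
\end{proof}

\section{Main Result}\label{sec:main}

For a formula $\eta(X,Y,P)$ and a labelling $P$ we write
$E_P=\{(X,Y):\T\models\eta(X,Y,P)\}$.

\begin{thm}\label{thm:main}
From a formula $\eta(X,Y,P)$ one can compute formulas $\rho(X,P,Z)$ and
$\kappa(X,D,P,Z)$ such that, for every $P$ for which $E_P$ is a partial
equivalence relation, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $E_P$ has countably many classes.
\item $E_P$ does not have perfectly many classes.
\item There is a labelling $Z$ such that, in $(\T,P,Z)$, the formula $\rho$
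defines a transversal of $E_P$, and $\kappa$ defines a map $c:X\mapsto D$ from
the domain of $E_P$ to finite labellings with $c(X)=c(Y)$ if and only if
$X\mathrel{E_P}Y$.
\end{enumerate}
\end{thm}

We call $Z$ \emph{good for $P$} if it is as in (3). This is an MSO property of
$(P,Z)$. We shall derive three corollaries.

\begin{cor}\label{cor:regular}
A regular partial equivalence relation on infinite trees has either countably
many or $2^{\aleph_0}$ classes, and one can decide which. In the first case one
can compute a regular transversal.
\end{cor}

\begin{cor}\label{cor:structures}
A countable structure which is set-interpretable in $(\T,P)$ is finite-set
interpretable in $(\T,P,P')$ for some labelling $P'$. Every countable
$\omega$-tree-automatic structure is tree-automatic, and an injective
tree-automatic presentation can be computed from any $\omega$-tree-automatic
one.
\end{cor}

Since finite-set interpretations in trees are set interpretations, the first
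assertion answers the question of \cite{CL07}. The trees of \cite{CL07} may have
any prefix-closed domain, but such a domain can be marked by $P$.

Let FOC be first-order logic with the additional quantifiers ``there are
finitely many'', ``there are countably many'', ``there are $2^{\aleph_0}$
many'', and ``there are finitely many, and their number is $r$ modulo $q$''.

\begin{cor}\label{cor:counting}
Let $M$ be set-interpretable in $(\T,P)$ by means of $\nu$. The preimage under
$\nu$ of an FOC-definable relation of $M$ is MSO-definable in $(\T,P)$,
effectively and uniformly in $P$. Every subset of $M$ which is FOC-definable
with parameters is countable or has cardinality $2^{\aleph_0}$. In particular,
the FOC theory of every $\omega$-tree-automatic structure is decidable.
\end{cor}

To pass from Proposition \ref{prop:generate} to a transversal we describe a
class on a finite part of the tree which depends only on the class. Colcombet
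and L\"oding \cite{CL07} introduced this device for equivalence relations on
finite sets; see also \cite{KW11}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Whatever $\rho$ and $\kappa$ are, (3) implies (1) and (1) implies (2). We
construct the formulas so that (2) implies (3).

We may assume that $E=E_P$ has domain $\Sigma^\T$, where $\Sigma=\{0,1\}^n$.
Indeed, we can modify $\eta$ so that the complement of the domain, if nonempty,
becomes one more class, and restrict $\rho$ and $\kappa$ to the original domain
at the end. This preserves thinness, because a Cantor set with one point removed
still contains a Cantor set.

Let $k$, $J$ and $G$ be as in Proposition \ref{prop:generate}. For a class $C$
let
\[
S_C=\{u: \text{no member of $C$ is generated by $G$ at a node }v\preceq u\}.
\]
This set is prefix-closed, and it is finite because $C$ meets $\Fin(G)$. For
every $v\in\partial S_C$, some member of $C$ is generated at $v$.

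The \emph{profile} of $X$ at $v$ is the map
$j\mapsto\tp^k_{\T_v}(X,G_{v,j},P)$ defined on $J$. We claim:
\begin{enumerate}
\item[$(*)$] if $X\in C$, $v\in\partial S_C$, and $X'$ has the same profile at
$v$ as $X$, then $X[\T_v\gets X']\in C$.
\end{enumerate}
To see this, take $Y\in C$ which agrees on $\T_v$ with some $G_{v,j}$. The
triples $(X,Y,P)$ and $(X[\T_v\gets X'],Y,P)$ agree outside $\T_v$ and have the
same $k$-type on $\T_v$. The first satisfies $\eta$, so the second does too.

The profiles range over a finite set $\Pi$ computed from $\eta$. Having a given
profile at $v$ is expressed by a sentence about the cone $\T_v$ labelled by
$(X,P,G)$. Lemma \ref{lem:gen}, with parameter $(P,G)$, gives a second generator
$G'$ such that $G'_{v,\mu}$ has profile $\mu$ at $v$ whenever some labelling
does. We set $Z=(G,G')$. Its alphabet depends only on $\eta$.

A \emph{term} $D$ consists of a finite prefix-closed set $S$ with labels from
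$\Sigma$, together with labels from $\Pi$ on $\partial S$. We code these labels
by distinct nonzero bit vectors and put the zero vector elsewhere, so that terms
are finite labellings. Let $\val(D)$ be the labelling which agrees with $D$ on
$S$ and with $G'_{v,D(v)}$ on $\T_v$ for each $v\in\partial S$.

For $X\in C$ let $d(X)$ be the term formed by the restriction of $X$ to $S_C$
and the profiles of $X$ on $\partial S_C$. Applying $(*)$ successively at the
finitely many nodes of $\partial S_C$ shows that $\val(d(X))\in C$. The set
$\{d(X):X\in C\}$ is finite. Fix an ordering of the labels, and compare two
terms at the lexicographically first node where they differ. Let $D_C$ be the
least member of this set. Since $\val(D_C)\in C$, distinct classes have distinct
terms $D_C$, and the labellings $\val(D_C)$ form a transversal.

Let $\kappa(X,D,P,Z)$ say that $D=D_C$ for the class $C$ of $X$, and let
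$\rho(X,P,Z)$ say that $X=\val(D_C)$ for this class. Each step in the
definitions of $S_C$, $d$, $D_C$ and $\val$ is an MSO definition from $P$, $G$,
$G'$ and a member of $C$. These definitions are computed from $\eta$ alone, so
$\rho$ and $\kappa$ are as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Apply Theorem \ref{thm:main} without parameter. By Theorem \ref{thm:rabin} one
can decide whether a good $Z$ exists, and if so compute a regular one. A regular
$Z$ is definable and can be eliminated from $\rho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:structures}]
Apply Theorem \ref{thm:main} to the relation $\nu(X)=\nu(Y)$ and fix a good $Z$.
The codes $c(X)$ give an injective interpretation of the structure in
$(\T,P,Z)$ whose domain consists of tuples of finite sets. Let $m$ bound the
quantifier depth of its formulas, and put $P'(v)=(Z(v),\tp^m_{\T_v}(P,Z))$.

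To evaluate one of these formulas on given finite sets, choose a finite
prefix-closed set $S$ containing them. They are empty on the cones at
$\partial S$, so the $m$-types of these cones can be read from $P'$. Theorem
\ref{thm:comp}(c) then determines the $m$-types of the cones at the nodes of
$S$, up to the root. This computation labels a finite set and is expressible in
weak MSO logic. Finally a tuple $(D_1,\dots,D_r)$ of finite sets is coded by the
single set $D_1w_1\cup\dots\cup D_rw_r$, where the $w_i$ are distinct words of
equal length.

If there is no parameter $P$, we compute a regular good $Z$. Then $P'$ is
effectively regular, and its predicates can be replaced by weak MSO formulas.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:counting}]
We argue by induction on formulas. Suppose that $\varphi(x,\bar y)$ has been
translated to $\varphi'(X,Q)$, where $Q$ consists of $P$ and names for
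$\bar y$. The elements $x$ which satisfy $\varphi$ correspond to the classes of
the partial equivalence relation
\[
\varphi'(X,Q)\wedge\varphi'(Y,Q)\wedge\nu(X)=\nu(Y).
\]
By Theorem \ref{thm:main} there are countably many of them if some $Z$ is good
for $Q$, and $2^{\aleph_0}$ otherwise. This handles these two quantifiers and
proves the assertion on cardinalities.

For a good $Z$ the classes correspond to the finite labellings $D$ which satisfy
$\chi(D,Q,Z)=\exists X\,\kappa(X,D,Q,Z)$. There are finitely many of these if
and only if they all vanish outside one finite prefix-closed set $S$, which is
an MSO condition.

Given such a set $S$, let $m$ be the quantifier depth of $\chi$. For
$v\in S\cup\partial S$ and an $m$-type $\tau$, let $N_v(\tau)$ be the number,
modulo $q$, of labellings $D$ of $\T_v$ which vanish outside $S$ and satisfy
$\tp^m_{\T_v}(D,Q,Z)=\tau$. For $v\in\partial S$ the map $N_v$ is determined by
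$\tp^m_{\T_v}(Q,Z)$. For $v\in S$ it is computed from $N_{v0}$, $N_{v1}$, $Q(v)$
and $Z(v)$ by Theorem \ref{thm:comp}(c). The maps $N_v$ range over a finite set.
So a formula can guess a good $Z$, the set $S$ and the maps $N_v$, check these
conditions, and test whether the sum of the $N_\eps(\tau)$ over the types $\tau$
containing $\chi$ is $r$ modulo $q$. Decidability follows from Theorem
\ref{thm:rabin}.
\end{proof}

\begin{rem}
Two features of these statements cannot be improved.
\begin{enumerate}[$\bullet$]
\item The formulas $\rho$ and $\kappa$ are independent of $P$, but a good $Z$
cannot in general be defined from $P$. Consider the relation whose only class
consists of the singletons contained in the set $P$. A transversal defined
uniformly from $P$ would be a definable choice function on $\T$, and there is
none \cite{GS83}.
\item Countability is needed to obtain an injective presentation, by the example
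of \cite{HKMN08}.
\end{enumerate}
\end{rem}

\section{Further Results and Open Questions}

We first settle the two problems of \cite{FT13}. Delhomm\'e \cite{Del04} proved
that the tree-automatic ordinals are those below $\omega^{\omega^\omega}$.

\begin{cor}\label{cor:ordinals}
No uncountable ordinal is set-interpretable in a labelled tree $(\T,P)$. An
ordinal is $\omega$-tree-automatic if and only if it is smaller than
$\omega^{\omega^\omega}$.
\end{cor}

\begin{proof}
For an uncountable ordinal, Theorem \ref{thm:main} gives a Cantor set of names
of pairwise distinct elements. The ordinal induces a well-ordering of this
Cantor set, which has the Baire property by Lemma \ref{lem:bp}. No well-ordering
of a nonempty perfect Polish space has the Baire property \cite[8.48]{Kec95}.
The second assertion now follows from Corollary \ref{cor:structures} and
Delhomm\'e's theorem.
\end{proof}

For $n\geq1$, a structure is \emph{$\omega^n$-automatic} if it is presented by
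automata on words of length $\omega^n$. By B\"uchi's theorem \cite{Buc65} these
automata recognize exactly the sets of words which are MSO-definable over
$(\omega^n,<)$. The ordinals with an injective presentation of this kind are
those below $\omega^{\omega^n}$ \cite{FT13}.

\begin{cor}
Every countable $\omega^n$-automatic structure has an injective
$\omega^n$-automatic presentation. The $\omega^n$-automatic ordinals are those
below $\omega^{\omega^n}$.
\end{cor}

\begin{proof}
Let $U_n$ be the prefix-closed set of nodes with fewer than $n$ occurrences of
$0$. Thus $U_1=1^*$ and $U_n=1^*\cup1^*0\,U_{n-1}$. By induction, the
lexicographic ordering of $U_n$ has type $\omega^n$. For $n\geq 2$ the nodes of
$1^*$ correspond to the multiples of $\omega^{n-1}$, and a copy of $U_{n-1}$
lies strictly between any two consecutive ones. Hence, again by induction, the
two successor relations of $U_n$ are definable from this ordering.

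We view a word of length $\omega^n$ as a labelling of $\T$ which is blank
outside $U_n$. An $\omega^n$-automatic presentation then becomes an
$\omega$-tree-automatic one. If the structure is countable, Corollary
\ref{cor:regular} gives a parity tree automaton for a transversal. On these
labellings acceptance can be expressed inside $U_n$: one asks for a run on $U_n$
which is accepting on the branches of $U_n$, and whose transitions send to
$\partial U_n$ only states from which the blank tree is accepted. So the
transversal is MSO-definable over $(\omega^n,<)$, and restricting the
presentation to it makes it injective. Finally, $\omega^n$-automatic ordinals
are countable by Corollary \ref{cor:ordinals}, so the result of \cite{FT13}
applies to all of them.
\end{proof}

We also obtain a converse to the usual way of applying Rabin's theorem. Let
$\mathcal P(M)$ be the structure formed by all subsets of $M$, with inclusion
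and with the relations of $M$ on singletons. Its first-order theory is
essentially the MSO theory of $M$. Let $\mathcal P^W(M)$ be the substructure of
finite subsets. The main theorem of \cite{CL07} implies that if
$\mathcal P^W(M)$ is finite-set interpretable in a labelled tree, then $M$ is
weak MSO-interpretable in that tree in the ordinary sense, where elements are
represented by nodes.

\begin{cor}\label{cor:powerset}
If $\mathcal P(M)$ is set-interpretable in $(\T,P)$, then $M$ is
MSO-interpretable in $(\T,P,P')$ for some labelling $P'$. Moreover
$\mathcal P(M)$ is $\omega$-tree-automatic if and only if $M$ is
MSO-interpretable in $\T$.
\end{cor}

\begin{proof}
The singletons form a definable subset of $\mathcal P(M)$, so by Corollary
\ref{cor:counting} the structure $M$ is countable or has cardinality
$2^{\aleph_0}$. The second case is impossible, as $\mathcal P(M)$ has at most
$2^{\aleph_0}$ elements. So $\mathcal P^W(M)$ is countable. It is FOC-definable
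in $\mathcal P(M)$, hence set-interpretable in $(\T,P)$. We conclude by
Corollary \ref{cor:structures} and the theorem of \cite{CL07}; when $P$ is
absent, no $P'$ is needed. Conversely, an interpretation of $M$ in $\T$ lets us
name subsets of $M$ by sets of nodes.
\end{proof}

Colcombet and L\"oding conjecture that their main theorem holds for injective
set interpretations. Corollary \ref{cor:powerset} gives its consequence on
interpretability for the unlabelled tree. For labelled trees we obtain it only
after adding $P'$, and we do not know whether this can be avoided.

A related question is suggested by \cite{BR11}, where the expansions preserve
decidability. Our choice of $Z$ is effective when $P$ is regular, but for other
parameters it gives no control over the theory of $(\T,P,Z)$. If a countable
structure is set-interpretable in a labelled tree with a decidable MSO theory,
is it finite-set interpretable in some labelled tree with a decidable MSO
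theory?

\end{document}
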